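\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\B}{\mathcal B}
\newcommand{\Sy}{\mathfrak S}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\bsp}[1]{\overline{\mathrm{SP}}^{#1}}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\cat}{cat}
\DeclareMathOperator{\colim}{colim}

\begin{document}

\title{Desuspensions of Barycenter Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kallel and Karoui identified the barycenter space $\B_n(X)$ of a connected complex $X$, after one suspension, with a reduced symmetric product of $\Sigma X$. We determine what survives when the suspension is removed. For $n\geq 2$, the homotopy type of $\B_n(X)$ depends only on that of $\Sigma X$ if and only if $n$ is not a prime power. In that case $\B_n(X)$ is a co-$H$-space, while for each prime power its category is unbounded as $X$ varies. We then compute, from the digits of $n$ in prime bases, the largest $d$ such that $\B_n(\Sigma^kX)$ is a $d$-fold suspension for every $X$. In particular $\B_n(X)$ is always a suspension exactly when $n$ is neither a prime power nor twice a prime power.
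\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Let $X$ be a connected simplicial complex. Its $n$-th barycenter space $\B_n(X)$ consists of the formal convex combinations $t_1x_1+\cdots+t_nx_n$ of points of $X$, that is of the probability measures supported on at most $n$ points. Since the work of Bahri and Coron \cite{BC}, these spaces have served as models for the sublevels of non-compact variational problems (see also \cite{DM}).

The basic result on their topology is due to Kallel and Karoui \cite[Theorems 1.1 and 1.3]{KK}. Write $Y^{(n)}$ for the $n$-fold smash power of $Y$ and $\bsp{n}Y=Y^{(n)}/\Sy_n$. Then
\begin{equation}\label{stable}
\Sigma\B_n(X)\simeq\bsp{n}(\Sigma X).
\end{equation}
So $\bsp{n}(\Sigma X)$ can be desuspended once, and $\Sigma\B_n(X)$ depends only on $\Sigma X$. Every splitting of $\Sigma X$ therefore splits $\Sigma\B_n(X)$, an example being the six term decomposition of $\Sigma\B_2(X\times Y)$ in \cite[Lemma 8.1]{KK}. For spheres the same authors go further, and show with constructions of Snaith and Ucci \cite{SU} that $\B_n(S^k)$ is a $(k+1)$-fold suspension. Later papers treat disconnected spaces, weights and boundaries \cite{AKN,K,AK}. To our knowledge they leave open whether the consequences of (\ref{stable}) hold for $\B_n(X)$ itself, and how far this space can be desuspended in general.

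In this paper we answer both questions for every $n\geq 2$. For a prime $p$, let $L_N=S^{2N+1}/C_p$ be the standard lens space, $C_p$ being the group of order $p$.

\begin{theorem}\label{main1}
Let $n\geq2$ and let $X,Y$ be connected complexes.
\begin{enumerate}
\item[(a)] If $n$ is not a prime power, then $\Sigma X\simeq\Sigma Y$ implies $\B_n(X)\simeq\B_n(Y)$. Moreover $\B_n(X)$ is a co-$H$-space.
\item[(b)] If $n$ is a power of $p$, then $\Sigma X\simeq\Sigma Y$ implies that $\B_n(X)$ and $\B_n(Y)$ are equivalent after inverting $p$. However
$$\B_n(L_N\times L_N)\not\simeq\B_n\bigl(L_N\vee L_N\vee(L_N\wedge L_N)\bigr)$$
for all large $N$, and the Lusternik--Schnirelmann category of $\B_n(L_N)$ tends to infinity with $N$.
\end{enumerate}
\end{theorem}

The answer to the second question involves finer arithmetic. Let $\alpha_p(n)$ be the sum of the digits of $n$ in base $p$, and let $\alpha(n)$ be the minimum of $\alpha_p(n)$ over all primes. For $k\geq0$ put $\varepsilon_p=1$ if $k$ is even and some base $p$ digit of $n$ exceeds $1$, and put $\varepsilon_p=0$ otherwise. Define
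$$\delta_k(n)=\min_{p\ \mathrm{prime}}\bigl((k+1)\alpha_p(n)-1-\varepsilon_p\bigr).$$

\begin{theorem}\label{main2}
Let $n\geq2$, $k\geq0$ and $d\geq1$.
\begin{enumerate}
\item[(a)] $\B_n(\Sigma^kX)$ has the homotopy type of a $d$-fold suspension for every connected complex $X$ if and only if $d\leq\delta_k(n)$.
\item[(b)] $\B_n(\Sigma^kX)$ is a homotopy retract of a $d$-fold suspension for every connected complex $X$ if and only if $d\leq(k+1)\alpha(n)-1$.
\end{enumerate}
The desuspension in (a) is natural in $X$. Beyond either bound there is a prime $p$ such that, for any given $c\geq 1$, the finite complex $X=L_N^{(c)}$ is a counterexample for all large $N$.
\end{theorem}

Thus the bounds cannot be improved by giving up naturality, nor by restricting $X$ to closed manifolds or to highly connected complexes. Here are some consequences. We set $\B_0=\emptyset$, which is the unit for the join.

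\begin{corollary}\label{consequences}\
\begin{enumerate}
\item[(a)] (Corollary \ref{splitting}) If $n$ is not a prime power, then
$$\B_n(X\times Y)\simeq\bigvee_{a+b+c=n}\B_a(X)*\B_b(Y)*\B_c(X\wedge Y)$$
for all connected $X$ and $Y$. For each prime power $n$ this fails in general. In particular the six term splitting of \cite{KK} does not desuspend.
\item[(b)] (Corollary \ref{desuspend}) If $n$ is not a prime power and $k\geq1$, then $\B_n(S^k)$ is a $2k$-fold suspension, and a $(2k+1)$-fold suspension for odd $k$.
\end{enumerate}
\end{corollary}

The positive statements are proved in \S\ref{transfers} and \S\ref{equivariant}. The first of these sections adds up transfers whose degrees are coprime, a device familiar from \"Ozaydin's work on the topological Tverberg problem \cite{Oz} and from \cite{AKS}. The second desuspends a representation sphere by attaching equivariant cells in the manner of Oliver \cite{Ol}. Its case $k=0$, $d=1$ is close to a theorem of Avvakumov and Kudrya \cite{AvK}: when $n$ is neither a prime power nor twice one, every compact free $\Sy_n$-space maps equivariantly to the complement of the diagonal in $\R^n$. Crabb \cite{Cr} showed that the second restriction is needed there. Our negative statements have to exclude arbitrary homotopy equivalences, with no equivariance assumed. We do this in \S\S\ref{lannes}--\ref{finite} by mapping classifying spaces of finite $p$-groups into barycenter spaces, using the theory of Lannes \cite{La}.

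We end the introduction by making Theorem \ref{main2} explicit for $k=0$.

\begin{corollary}
For $n\geq 2$, the space $\B_n(X)$ is a suspension for all connected $X$ if and only if $n$ is neither a prime power nor twice a prime power. For each $d$, the integers $n$ for which $\B_n(X)$ is always a $d$-fold suspension have density one.
\end{corollary}

\begin{proof}
We have $\delta_0(n)<1$ exactly when, in some prime base, $n$ has a single non-zero digit and this digit is $1$ or $2$. This gives the first claim. If $\delta_0(n)<d$ and $d+1<n\leq x$, then $\alpha_p(n)\leq d+1$ for some prime $p\leq x$. A prime $p>\sqrt x$ accounts for at most $(d+2)^2$ such $n$, and a prime $p\leq\sqrt x$ for $O((\log x)^{d+1})$ of them. The total is $O(x/\log x)$.
\end{proof}

\section{Notations and Definitions}\label{notation}

Spaces are compactly generated. A complex is a based simplicial complex with the weak topology. Suspensions are reduced, retracts are taken up to homotopy, and category is normalized so that a point has category zero. We write $G=\Sy_n$, $W_n\subset\R^n$ for the hyperplane of vectors with coordinate sum zero, and $S^V$ for the one-point compactification of a representation $V$.

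\vskip 5pt\noindent{\sc The Smash Model.}
Let $\Delta_{fat}\subset X^{(n)}$ be the subspace where two entries agree. By \cite[Theorem 5.3 and its proof]{KK}, for connected $X$ there are equivalences
\begin{equation}\label{model}
\B_n(X)\xrightarrow{\ \simeq\ }S^{W_n}\wedge_G(X^{(n)}/\Delta_{fat})\xleftarrow{\ \simeq\ }S^{W_n}\wedge_GX^{(n)},
\end{equation}
both given by collapsing subspaces. The action on $X^{(n)}/\Delta_{fat}$ is free off the basepoint. For $n\geq2$ the space $\B_n(X)$ is simply connected, and it is $(2n+r-2)$-connected if $X$ is $r$-connected with $r\geq1$ \cite[Theorems 3.6 and 1.2]{KK}.

From now on $\B_n(X)$ denotes the right hand space in (\ref{model}). Then (\ref{stable}) is a homeomorphism, and
\begin{equation}\label{V}
\B_n(\Sigma^kX)=S^V\wedge_GX^{(n)},\qquad V=W_n\oplus(\R^k)^n.
\end{equation}
Since $V\oplus\R=(\R^{k+1})^n$, a subgroup of $G$ with $\ell$ orbits on $\{1,\ldots,n\}$ fixes a subspace of $V$ of dimension $(k+1)\ell-1$. A permutation which exchanges two of these orbits and preserves the others acts on that subspace with determinant $(-1)^{k+1}$. Taking $\ell=1$ shows that $\B_n(\Sigma^kX)$ is the $k$-fold suspension of a connected space when $X$ is connected. Expanding the smash power of a wedge gives
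\begin{equation}\label{wedge}
\B_n(X_1\vee\cdots\vee X_r)\simeq\bigvee_{n_1+\cdots+n_r=n}\B_{n_1}(X_1)*\cdots*\B_{n_r}(X_r).
\end{equation}

\vskip 5pt\noindent{\sc Digits.}
If $n$ is a sum of $\ell$ powers of $p$, then $\ell\geq\alpha_p(n)$, and equality holds only when each $p^i$ occurs as often as the $i$-th digit of $n$ prescribes. A Sylow $p$-subgroup of $G$ has $\alpha_p(n)$ orbits, whose sizes are the terms of this shortest sum. It is the product of Sylow subgroups of the symmetric groups on these orbits.

\section{Transfers and Joins}\label{transfers}

In this section $X$ and $Y$ are connected. Let $\nu=(n_1,\ldots,n_s)$ be a sequence of $s\geq2$ positive integers with sum $n$, and let $G_\nu=\Sy_{n_1}\times\cdots\times\Sy_{n_s}$. As a representation of $G_\nu$ we have $W_n=\R^{s-1}\oplus\bigoplus W_{n_i}$. Hence
$$J_\nu(X):=S^{W_n}\wedge_{G_\nu}X^{(n)}=\Sigma^{s-1}\B_{n_1}(X)\wedge\cdots\wedge\B_{n_s}(X),$$
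which is the join of the $\B_{n_i}(X)$ up to homotopy. Let $q_\nu:J_\nu(X)\to\B_n(X)$ be the quotient map. Choose a point of $W_n$ with stabilizer $G_\nu$. Collapsing the complement of small balls around its orbit gives a $G$-map $S^{W_n}\to G_+\wedge_{G_\nu}S^{W_n}$, and so a transfer $t_\nu:\B_n(X)\to J_\nu(X)$. No suspension is needed to define it.

\begin{lemma}\label{degree}
The map $q_\nu t_\nu$ induces multiplication by $[G:G_\nu]$ on reduced homology.
\end{lemma}

\begin{proof}
This map is $h\wedge_G1$ for a $G$-map $h:S^{W_n}\to S^{W_n}$ of degree $[G:G_\nu]$. Pass to the middle term of (\ref{model}) and filter it by the skeleta of the based free complex $X^{(n)}/\Delta_{fat}$. The resulting spectral sequence has a single row, on which $h$ acts by its degree.
\end{proof}

\begin{lemma}\label{slide}
For every based map $f:\Sigma X\to\Sigma Y$ there is a map $f_\nu:J_\nu(X)\to J_\nu(Y)$ with $\Sigma(q_\nu f_\nu)\simeq\bsp{n}(f)\circ\Sigma q_\nu$.
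\end{lemma}

\begin{proof}
We have $\Sigma J_\nu(X)=\bigwedge_i\Sigma\B_{n_i}(X)=\bigwedge_i\bsp{n_i}(\Sigma X)$, and $\Sigma q_\nu$ is the concatenation map, which is natural in the space $\Sigma X$. So it suffices to desuspend $\bigwedge_i\bsp{n_i}(f)$ up to homotopy. The suspension coordinates of the $s$ factors form a copy of $\R^s$, and the coordinate to be removed is its diagonal. Write the map as a composite of $s$ maps, the $i$-th of which is $\bsp{n_i}(f)$ on the $i$-th factor and the identity on the others. As $s\geq2$, each of these is a suspension along some coordinate axis of $\R^s$. Conjugating it by a rotation which takes that axis to the diagonal makes it a suspension along the diagonal. This does not change its homotopy class, since $SO(s)$ is connected.
\end{proof}

\begin{proposition}\label{realize}
Let $2\leq s\leq n$ and let $g$ be the greatest common divisor of the indices $[G:G_\nu]$, with $\nu$ of length $s$. For every $f:\Sigma X\to\Sigma Y$ there is a composite
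$$\B_n(X)\longrightarrow\bigvee_\nu J_\nu(X)\longrightarrow\B_n(Y)$$
whose suspension induces $g\cdot\bsp{n}(f)_*$ on reduced homology. If $s\leq\alpha(n)$, then $g=1$.
\end{proposition}

\begin{proof}
Write $g=\sum c_\nu[G:G_\nu]$. Choose the balls defining the various $t_\nu$ to be disjoint. Collapsing onto all of them gives the first map, with components $t_\nu$. On the summand $J_\nu(X)$, which is a suspension, let the second map be $c_\nu$ times $q_\nu f_\nu$. The effect on homology follows from the two lemmas. If $s\leq\alpha_p(n)$, then grouping the orbits of a Sylow $p$-subgroup into $s$ non-empty classes gives a $\nu$ with $[G:G_\nu]$ prime to $p$. This proves the last claim.
\end{proof}

\begin{corollary}\label{invariance}
If $n\geq 2$ and $\Sigma X\simeq\Sigma Y$, there is a map $\B_n(X)\to\B_n(Y)$ which is an equivalence if $n$ is not a prime power, and an equivalence after inverting $p$ if $n$ is a power of $p$.
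\end{corollary}

\begin{proof}
Take $s=2$ and $f$ an equivalence, so that $\bsp{n}(f)$ is one too. Then $g$ divides $\binom n1=n$, and $g=1$ if $n$ is not a prime power. Both spaces are simply connected, so Whitehead's theorem applies.
\end{proof}

Together with (\ref{wedge}) this gives the following.

\begin{corollary}\label{splitting}
If $n\geq 2$ is not a prime power and $\Sigma X\simeq\Sigma X_1\vee\cdots\vee\Sigma X_r$, then $\B_n(X)$ is equivalent to the right hand side of (\ref{wedge}).
\end{corollary}

\begin{corollary}\label{retract}
$\B_n(\Sigma^kX)$ is a retract of a $((k+1)\alpha(n)-1)$-fold suspension. In particular $\B_n(X)$ is a co-$H$-space if $n\geq2$ is not a prime power.
\end{corollary}

\begin{proof}
For $\alpha(n)=1$ this was noted after (\ref{V}). Otherwise apply Proposition \ref{realize} to $\Sigma^kX$, with $s=\alpha(n)$ and $f$ the identity. The composite is an equivalence, and each $J_\nu(\Sigma^kX)$ is an $(s-1+sk)$-fold suspension.
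\end{proof}

\section{Some Equivariant Desuspensions}\label{equivariant}

The representation $V$ of (\ref{V}) has only $k$ trivial summands. Nevertheless $S^V$ can be desuspended $\delta_k(n)$ times, if we ask only for a $G$-map which is an equivalence on underlying homology.

We use the theorem of Nakayama and Rim \cite[VI.8]{Br} in the following form. Let $R$ be $\Z$ or $\Z_{(p)}$. An $R$-free module over the group ring of a finite group is projective if its Tate cohomology vanishes for every Sylow subgroup. No finite generation is required. Recall also Eilenberg's observation that a projective module becomes free after adding a large enough free module.

\begin{theorem}\label{sphere}
Let $n\geq 2$ and $1\leq d\leq\delta_k(n)$. There are a connected finite dimensional based $G$-CW complex $Z$ and a based $G$-map $f:\Sigma^dZ\to S^V$ inducing an isomorphism on integral homology. Here $G$ acts trivially on the suspension coordinates.
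\end{theorem}

\begin{proof}
For a partition $\lambda$ of the set $\{1,\ldots,n\}$, let $\ell(\lambda)$ be its number of blocks and $G_\lambda$ the Young subgroup preserving each block. Write $Y^\lambda$ for the fixed set of $G_\lambda$ in a $G$-space $Y$. It carries an action of $N_\lambda=N_G(G_\lambda)/G_\lambda$, the group of size-preserving permutations of the blocks. Put
$$r(\lambda)=\dim V^\lambda-d=(k+1)\ell(\lambda)-1-d.$$
Call $\lambda$ a \emph{$p$-partition} if all its block sizes are powers of $p$, the size $1$ included. For such $\lambda$ we have $r(\lambda)\geq\varepsilon_p\geq0$. For the discrete partition we have $r(\lambda)\geq1$, because $\alpha_2(n)<n$. Let $R_\lambda=\Z$ if $\lambda$ is discrete. Any other $\lambda$ is a $p$-partition for at most one $p$, and then we let $R_\lambda=\Z_{(p)}$.

List representatives of the $G$-orbits of $p$-partitions, for all primes together, in order of non-decreasing $\ell$. We start from $Z=*$. At the step indexed by $\lambda$ we attach cells $G/G_\lambda\times D^j$ and extend $f$, in such a way that
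\begin{enumerate}
\item[(i)] $f^\lambda$ becomes an $R_\lambda$-homology isomorphism;
\item[(ii)] the new cells have dimension $j\leq r(\lambda)+k+1$.
\end{enumerate}
This does not alter $Z^\mu$ for any earlier $\mu$. The last step is that of the discrete partition, where (i) is the assertion of the theorem.

Fix $\lambda$ and write $r=r(\lambda)$, $R=R_\lambda$. Our task amounts to attaching free $N_\lambda$-cells to $Z^\lambda$ and extending the adjoint map $Z^\lambda\to\Omega^dS^{V^\lambda}=\Omega^dS^{r+d}$ over one cell in each orbit. The cells already in $Z^\lambda$, other than the basepoint, come from strictly coarser partitions. By (ii) they have dimension at most $r$.

\vskip 3pt\noindent{\sc The case $r\geq1$.}
The space $\Omega^dS^{r+d}$ is simple and $(r-1)$-connected, with $\pi_r=H_r=\Z$. So we can attach cells of dimension at most $r$, extending the map, until $Z^\lambda$ is $(r-1)$-connected and $H_r(Z^\lambda)\to\Z$ is onto. Let $\mathcal K$ be the kernel. It is free abelian since $\dim Z^\lambda\leq r$. If $C$ is the mapping cone of $f$, then $\mathcal K$ is the only reduced homology group of $C^\lambda$.

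We claim that $\mathcal K\otimes R$ is projective over $R[N_\lambda]$. Let $p$ be a prime which is not invertible in $R$, so that $\lambda$ is a $p$-partition, and let $P\subset N_\lambda$ be a Sylow $p$-subgroup. For $1\neq Q\subset P$, merging the blocks of $\lambda$ along the orbits of $Q$ gives a strictly coarser $p$-partition $\mu$. All isotropy groups of $C$ are Young subgroups, so $(C^\lambda)^Q=C^\mu$, which is $\Z_{(p)}$-acyclic by induction. These subspaces are closed under intersection, so their union is $\Z_{(p)}$-acyclic. The cellular $\Z_{(p)}$-chains of $C^\lambda$ relative to this union form a bounded complex of free $\Z_{(p)}[P]$-modules whose only homology is $\mathcal K\otimes\Z_{(p)}$. Therefore $\hat H^*(P;\mathcal K\otimes R)=0$. At primes invertible in $R$ this vanishing is automatic, and the claim follows.

After wedging on enough free orbits of $r$-spheres, mapped trivially, $\mathcal K\otimes R$ is free. Choose a basis lying in $\mathcal K$. By the Hurewicz theorem its elements are represented by maps $S^r\to Z^\lambda$, and these are null in $\Omega^dS^{r+d}$. Attaching free $(r+1)$-cells along them and extending the map achieves (i) and (ii). Note that $Z^\lambda$ is connected.

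\vskip 3pt\noindent{\sc The case $r=0$.}
Here $\lambda$ is a non-discrete $p$-partition with $\ell(\lambda)=\alpha_p(n)$ and $\varepsilon_p=0$. No partition on our list has fewer blocks, so $Z^\lambda=*$ so far. If all digits of $n$ are at most $1$, then $N_\lambda$ is trivial. We take $Z^\lambda=S^0$ and let $f^\lambda$ have degree one.

Otherwise $k$ and $p$ are odd and $d\geq3$. The group $N_\lambda$ is a product of symmetric groups on fewer than $p$ letters, so its order is prime to $p$. It preserves the orientation of $V^\lambda$ because $k$ is odd. It therefore preserves the degree one component of $\Omega^dS^{V^\lambda}$, whose fundamental group is $\Z/2$. Map a connected free $N_\lambda$-graph $U$ equivariantly to this component. The module $H_1(U;R)$ is projective, and we make it free by adding loops which are mapped constantly. Choose a basis represented by loops. Their squares still represent a basis, and the map extends over free $2$-cells attached along these squares. The resulting complex $U'$ is $R$-acyclic, and we take $Z^\lambda=U'_+$. Condition (ii) holds since $2\leq k+1$.
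\end{proof}

\begin{corollary}\label{desuspend}
With $d$ and $Z$ as above, there is a natural equivalence
$$\Sigma^d\bigl(Z\wedge_GX^{(n)}\bigr)\longrightarrow\B_n(\Sigma^kX)$$
for all complexes $X$ such that $\Sigma^kX$ is connected.
\end{corollary}

\begin{proof}
The map is $f\wedge_G1$. Its cofiber is the orbit space of the acyclic complex $C\wedge X^{(n)}$, where $C$ is the mapping cone of $f$. The orbit space of a finite dimensional acyclic $G$-CW complex is acyclic \cite[Chapter III]{Bre}. So the cofiber is acyclic for finite $X$, and then for all $X$ by passing to the union. Both sides are simply connected.
\end{proof}

Corollary \ref{consequences}(b) is the case $X=S^0$.

\section{Maps from Classifying Spaces}\label{lannes}

We now set up the invariant which shows that these results are sharp. The material of this section is known in the language of $p$-profinite spaces, see Morel \cite{Mo1,Mo2} and the lectures of Lurie \cite{Lu}. We derive the form we need from the theorems of Lannes.

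Fix a prime $p$ and take cohomology with coefficients in $\F_p$. A space has \emph{finite type} if its cohomology is finite in each degree. It is \emph{$p$-finite} if it has finitely many components, each with finitely many non-trivial homotopy groups, all of them finite $p$-groups. We call a space \emph{tame} if it is $p$-finite or is equivalent to a finite, possibly empty, disjoint union of classifying spaces of finite groups. The homotopy orbits and the homotopy fixed points of a finite $p$-group acting on a tame space are tame. We use two facts.

\begin{itemize}
\item Lannes' functor $T$, left adjoint to $H^*(BC_p)\otimes-$ on unstable modules, is exact and commutes with colimits and suspension. Evaluation induces an isomorphism $TH^*Y\to H^*\Map(BC_p,Y)$ for every tame $Y$ \cite{La,DS}.
\item A space $Y$ of finite type maps functorially to a tower of $p$-finite spaces $Y_s$ with $\colim H^*Y_s\cong H^*Y$. One takes, on each component, the $s$-th Postnikov section of the $s$-th stage of the $\F_p$-completion tower \cite[III.6]{BK}.
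\end{itemize}

Say that a commutative square of towers is \emph{cocartesian} if the maps from the homotopy pushouts to the final corners induce an isomorphism on $\colim H^*$.

\begin{lemma}\label{cocartesian}
If a finite $p$-group $\pi$ acts on a cocartesian square of towers of tame spaces, then the square of homotopy fixed points is cocartesian.
\end{lemma}

\begin{proof}
First, $\Map(BC_p,-)$ preserves cocartesian squares of towers of tame spaces. Indeed let $U_s$ be the homotopy pushout at level $s$, and $U'_s$ the homotopy pushout of the three corresponding mapping spaces. The evaluation $BC_p\times U'_s\to U_s$ gives a map $TH^*U_s\to H^*U'_s$. It is an isomorphism by exactness of $T$, the Mayer--Vietoris sequences and the five lemma. Now pass to the colimit over $s$.

Since $Y^{h\pi}\simeq(Y^{h\kappa})^{h(\pi/\kappa)}$ for $\kappa$ normal in $\pi$, it suffices to treat $\pi=C_p$. The square of homotopy orbits is cocartesian by the Serre spectral sequence, and it remains so after applying $\Map(BC_p,-)$. The projection to $BC_p$ splits $\Map(BC_p,Y_{hC_p})$ into pieces indexed by $\Hom(C_p,C_p)$. The piece of the identity is naturally equivalent to $BC_p\times Y^{hC_p}$. The square of these pieces is cocartesian, and the K\"unneth formula finishes the proof.
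\end{proof}

For a finite $p$-group $\pi$ and a space $Y$ of finite type define the graded algebra
$$T^*_\pi(Y)=\colim_sH^*\Map(B\pi,Y_s).$$
It is contravariant in $Y$, covariant in $\pi$, and zero in negative degrees. Its degree zero part is the algebra of locally constant $\F_p$-valued functions on the profinite set $\langle\pi,Y\rangle=\lim_s[B\pi,Y_s]$. By Lemma \ref{cocartesian}, applied to trivial actions, $T^*_\pi$ takes homotopy pushouts to Mayer--Vietoris sequences, naturally in $\pi$. So the reduced theory satisfies
\begin{equation}\label{suspension}
\tilde T^{i+d}_\pi(\Sigma^dF)\cong\tilde T^i_\pi(F),\quad\text{naturally in $\pi$}.
\end{equation}

\begin{proposition}\label{borel}
Let $\Gamma$ be a finite group and $Y$ a finite based $\Gamma$-CW complex. There is an isomorphism, natural in $Y$ and $\pi$,
$$\tilde T^*_\pi(E\Gamma_+\wedge_\Gamma Y)\cong\tilde H^*_\Gamma\Bigl(\bigvee_{\phi\in\Hom(\pi,\Gamma)}Y^{\phi(\pi)}\Bigr).$$
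The right hand side is Borel cohomology, and $\Gamma$ acts on the indices by conjugation.
\end{proposition}

\begin{proof}
Let $\Lambda Y=\coprod_\phi Y^{\phi(\pi)}$. Its action groupoid is the groupoid of functors from $\pi$ to the action groupoid of $Y$. This gives a natural map $(\Lambda Y)_{h\Gamma}\to\Map(B\pi,Y_{h\Gamma})$, and hence a map $T^*_\pi(Y_{h\Gamma})\to H^*_\Gamma(\Lambda Y)$ compatible with Mayer--Vietoris sequences. For an orbit $Y=\Gamma/\Gamma'$ it is the map $T^*_\pi(B\Gamma')\to H^*\Map(B\pi,B\Gamma')$. This is an isomorphism by Lemma \ref{cocartesian}, applied to the square with rows $\emptyset\to\emptyset$ and $B\Gamma'\to(B\Gamma')_s$. Induction on cells gives an isomorphism for every finite $Y$. Now split off the contribution of the basepoint.
\end{proof}

\section{Barycenter Spaces of Lens Spaces}\label{lens}

Let $L=S^\infty/C_p$ and $c\geq1$. Throughout this section $n\geq2$, $X$ is either the product $L^c$ or the smash power $L^{(c)}$, and
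$$\B=\B_n(\Sigma^kX),\qquad A=C_p^{\,c},\qquad\Gamma=A^n\rtimes G,\qquad m=(k+1)\alpha_p(n)-1.$$
The group $\Gamma$ acts on $V$ through $G$. Let $\pi$ be a Sylow $p$-subgroup of $\Gamma$. Every such subgroup has the form $A^n\rtimes P$ with $P$ a Sylow $p$-subgroup of $G$, and so fixes a subspace of $V$ of dimension $m$.

\begin{lemma}\label{nerve}
There is a finite based $\Gamma$-CW complex $Y$ with $\B\simeq E\Gamma_+\wedge_\Gamma Y$, such that $Y^{A^n}$ is $\Gamma$-equivalent to $S^V$. For $k=0$ one can take $Y=S^V\wedge K^\diamond$, where $K^\diamond$ is the unreduced suspension of a finite $\Gamma$-complex $K$, based at one of its poles.
\end{lemma}

\begin{proof}
The group $A$ acts freely on $E=(S^\infty)^c$, with quotient $L^c$. Let $e\in E$ lie over the basepoint. Write points of $V\times E^n$ as $(w,v,x)$ with $w\in W_n$ and $v\in(\R^k)^n$. Consider the finite $\Gamma$-invariant family of subspaces $V_h\times E_h$ given by
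$$\{v_i=v_j,\ x_i=ax_j\}\quad\text{and}\quad\{x_i=ae\}\qquad(i\neq j,\ a\in A).$$
For $X=L^{(c)}$, replace each subspace of the second kind by the $c$ subspaces where $x_i$ and $ae$ agree in one prescribed coordinate. Let $D\subset S^V\wedge E^n_+$ be the union of the $S^{V_h}\wedge(E_h)_+$, and let $M$ be the quotient by $D$. Then $\Gamma$ acts freely on $M$ off the basepoint, and $M/\Gamma$ is the middle term of (\ref{model}) for $\Sigma^kX$. Hence $\B\simeq E\Gamma_+\wedge_\Gamma M$.

Let $K$ be the nerve of the family $\{E_h\}$. For a simplex $\sigma$ of $K$ write $E_\sigma$ and $V_\sigma$ for the corresponding intersections. Each $E_\sigma$ is a product of copies of $S^\infty$, possibly a point, and so is contractible. The projections
$$D\longleftarrow\bigcup_\sigma|\sigma|_+\wedge S^{V_\sigma}\wedge(E_\sigma)_+\longrightarrow\bigcup_\sigma|\sigma|_+\wedge S^{V_\sigma}=:D'$$
are $\Gamma$-maps over $S^V$. The first is a non-equivariant equivalence because its source is the homotopy colimit of the cover of $D$, and the second because the $E_\sigma$ are contractible. As $E^n$ is contractible too, $M$ has the same Borel construction as the mapping cone $Y$ of $D'\to S^V$. This cone has the equivariant homotopy type of a finite complex. For $k=0$ we have $D'=K_+\wedge S^V$, so $Y=S^V\wedge K^\diamond$.

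It remains to see that $A^n$ has no fixed point in $K$. Otherwise it would preserve a simplex $\sigma$. Take $h\in\sigma$, with an equation involving $x_i$, and let $t\in A^n$ multiply every coordinate of $x_i$ by a generator of $C_p$ and fix the other $x_j$. Then $th\in\sigma$ while $E_h\cap tE_h=\emptyset$, which is a contradiction.
\end{proof}

\begin{proposition}\label{obstruction}\
\begin{enumerate}
\item[(a)] $\tilde T^m_\pi(\B)\neq0$. Hence $\B$ is not a retract of $\Sigma^{m+1}F$ for any $F$ of finite type.
\item[(b)] If $\varepsilon_p=1$, then $\B$ is not an $m$-fold suspension.
\end{enumerate}
\end{proposition}

\begin{proof}
For a based space $F$ of finite type let
$$I^*(F)=\bigcap_{1\neq\kappa\trianglelefteq\pi}\ker\bigl(\tilde T^*_\pi(F)\to\tilde T^*_{\pi/\kappa}(F)\bigr).$$
This is an ideal of $T^*_\pi(F)$, stable under $\Aut(\pi)$. In the description of Proposition \ref{borel}, the map to $\tilde T^*_{\pi/\kappa}$ is restriction to those $\phi$ which kill $\kappa$. So $I^*(\B)$ is the contribution of the injective $\phi$. The image of such a $\phi$ is a Sylow subgroup, so $Y^{\phi(\pi)}$ is equivalent to the $m$-sphere $(S^V)^{\phi(\pi)}$ by Lemma \ref{nerve}. Thus
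$$I^m(\B)=\Bigl(\bigoplus_{\phi\ \mathrm{injective}}\tilde H^m\bigl((S^V)^{\phi(\pi)}\bigr)\Bigr)^\Gamma.$$
The stabilizer in $\Gamma$ of an injective $\phi$ centralizes $A^n$. It is therefore contained in $A^n$ and acts trivially on $V$. Hence $I^m(\B)\neq0$, and (a) follows from (\ref{suspension}).

Suppose that $\varepsilon_p=1$, so that $p$ is odd and $k$ is even. We claim that $I^m(\B)$ has no non-zero $\Aut(\pi)$-invariants. An invariant element $u=(u_\phi)$ satisfies $u_{\phi\theta}=u_\phi$ for all $\theta\in\Aut(\pi)$. Write $\phi(\pi)=A^n\rtimes P$. Two orbits of $P$ have the same size, so some $g\in G$ normalizes $P$, exchanges these two orbits and preserves the others. Then $g\phi g^{-1}=\phi\theta$ for some $\theta$, whence $gu_\phi=u_{\phi\theta}=u_\phi$. But $g$ acts on $V^P$ with determinant $(-1)^{k+1}=-1$. So $u_\phi=0$, as claimed.

If $\B\simeq\Sigma^mF$, then $F$ has finite type, and $I^0(F)\cong I^m(\B)$ as $\Aut(\pi)$-modules by (\ref{suspension}). Take a non-zero function $u\in I^0(F)$. Then
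$$1-\prod_{\theta\in\Aut(\pi)}\bigl(1-(\theta u)^{p-1}\bigr)$$
lies in the ideal $I^0(F)$, is invariant, and equals $1$ wherever $u\neq0$. This contradicts the claim.
\end{proof}

When $k=0$ and $n$ is a power of $p$ we have $m=0$, and the obstruction lies in an algebra of functions. This has stronger consequences.

\begin{proposition}\label{primepower}
Let $n$ be a power of $p$ and $k=0$.
\begin{enumerate}
\item[(a)] The reduced diagonal $\B\to\B^{(r)}$ is essential for every $r\geq1$.
\item[(b)] $\B_n(L\times L)\not\simeq\B_n(L\vee L\vee L^{(2)})$.
\end{enumerate}
\end{proposition}

\begin{proof}
Since $T_\pi^{-1}=0$, a class in $T^0_\pi$ of a finite union of subcomplexes vanishes as soon as it vanishes on each of them.

(a) Take $0\neq u\in\tilde T^0_\pi(\B)$. The product of its $r$ pullbacks to $\B^r$ vanishes on each subspace $\B^{i-1}\times *\times\B^{r-i}$, and so on their union. It therefore comes from $\tilde T^0_\pi(\B^{(r)})$. Its pullback along the diagonal is the function $u^r\neq0$.

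(b) Take $X=L\times L$ and $Y=S^V\wedge K^\diamond$. There is an evident $\Gamma$-fixed copy of $S^0$ in $Y$, and the fixed set of any subgroup is either connected or equal to this $S^0$. The inclusion of $S^0$ induces a map $B\Gamma\to\B$. By Proposition \ref{borel} this map is injective on $\tilde T^0_{\pi'}$ for every finite $p$-group $\pi'$. So is its restriction $j:B\pi\to\B$, because every homomorphism $\pi'\to\Gamma$ is conjugate to one with image in $\pi$.

Suppose that $\B\simeq F\vee F'$. By the first remark of the proof, $\langle\pi,\B\rangle$ is covered by the images of $\langle\pi,F\rangle$ and $\langle\pi,F'\rangle$. Say the class of $j$ lies in the first. Then the composite $B\pi\to\B\to F'\to F'_s$ is null for every $s$. Hence the injective map
$$\tilde T^0_{\pi'}(F')\longrightarrow\tilde T^0_{\pi'}(\B)\longrightarrow H^0\Map(B\pi',B\pi)$$
is zero, and $\tilde T^0_{\pi'}(F')=0$ for all $\pi'$. On the other hand, by (\ref{wedge}), $\B_n(L\vee L\vee L^{(2)})$ is a wedge $F\vee F'$ in which both summands have $\B_n(L)$ as a retract. By Proposition \ref{obstruction}(a) for $c=1$, there is a $\pi'$ for which both have non-zero $\tilde T^0_{\pi'}$.
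\end{proof}

We record one more property for the next section.

\begin{lemma}\label{connected}
The space $\B$ is $(m+1)$-connected and has finite homotopy groups.
\end{lemma}

\begin{proof}
The space $(\Sigma^kX)^{(n)}$ and its fat diagonal are $\Z[1/p]$-acyclic, and hence so is $\B$ by (\ref{model}). Its homology is finitely generated in each degree by Lemma \ref{nerve}. So its reduced homology groups are finite $p$-groups, and as it is simply connected its homotopy groups are finite. If $\alpha_p(n)=1$, then $m=k$ and the connectivity follows from the results quoted in \S\ref{notation}. Otherwise let $\nu$ list the orbit sizes of a Sylow $p$-subgroup of $G$. By Lemma \ref{degree} the homology of $\B$ embeds in that of $J_\nu(\Sigma^kX)$. This is the $m$-fold suspension of a smash product of at least two connected spaces, so it is $(m+1)$-connected.
\end{proof}

\section{The Case of Finite Complexes}\label{finite}

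To pass from $L$ to the manifolds $L_N$ we use a standard compactness argument. Write $\tau_s$ for the $s$-th Postnikov section. If $Y$ and $Y'$ are simply connected with finite homotopy groups, then the sets $[Y,\tau_sY']$ are finite and
\begin{equation}\label{limit}
[Y,Y']=\lim_s\,[Y,\tau_sY'],
\end{equation}
because $\lim^1$ of a tower of finite groups is trivial. We also use that a tower of non-empty finite sets has a non-empty limit.

\begin{lemma}\label{compact}
Let $Y$ be simply connected with finite homotopy groups, let $Y(N)\to Y$ be maps whose connectivity tends to infinity, and let $d\geq1$.
\begin{enumerate}
\item[(a)] If $Y'(N)\to Y'$ is a second such sequence and $Y(N)\simeq Y'(N)$ for infinitely many $N$, then $Y\simeq Y'$.
\item[(b)] If $Y$ is $d$-connected and infinitely many $Y(N)$ are retracts of $d$-fold suspensions, then $Y$ is a retract of $\Sigma^d\Omega^dY$, and $\Omega^dY$ has finite type.
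\item[(c)] If $Y$ is $(d+1)$-connected and infinitely many $Y(N)$ are $d$-fold suspensions, then $Y$ is a $d$-fold suspension.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) For each $s$, the classes in $[Y,\tau_sY']$ which induce an equivalence $\tau_sY\to\tau_sY'$ form a non-empty finite set. Apply (\ref{limit}).

(b) The space $\Omega^dY$ is connected with finite homotopy groups, so its reduced homology groups are finite. Thus $Y'=\Sigma^d\Omega^dY$ is simply connected with finite homotopy groups. If $Y(N)$ is a retract of a $d$-fold suspension, then $Y(N)\to Y$ lifts through the evaluation $Y'\to Y$. Taking $N$ large with respect to $s$ shows that $Y\to\tau_sY$ lifts to $\tau_sY'$ up to homotopy. The classes of such lifts form non-empty finite sets, and (\ref{limit}) gives a section of $Y'\to Y$.

(c) Consider pairs $(F,g)$, where $F$ is simply connected with no homotopy above degree $s$, and $g:F\to\tau_s\Omega^dY$ is a homotopy class for which
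$$\tilde H_i(F)\to\tilde H_i(\tau_s\Omega^dY)\cong\tilde H_i(\Omega^dY)\to\tilde H_{i+d}(Y)$$
is an isomorphism of integral homology groups for $i\leq s$. Let $\mathcal S_s$ be the set of such pairs up to equivalence. Truncation makes these sets into a tower.

They are non-empty. Indeed if $Y(N)\simeq\Sigma^dF$ with $N$ large, then $F$ is connected and $H_1(F)=0$. The plus construction makes $F$ simply connected without changing its suspension, and $\tau_sF\to\tau_s\Omega^dY$ is then such a pair. They are also finite, by induction on $s$. Given $\tau_{s-1}F$, the exact sequence $H_{s+1}(\tau_{s-1}F)\to\pi_s(F)\to H_s(F)$ bounds the order of $\pi_s(F)$, and there are then finitely many choices for the Postnikov invariant and for $g$.

Choose an element of $\lim\mathcal S_s$ and let $F$ be the homotopy limit of the corresponding tower. We obtain a map $F\to\Omega^dY$ whose adjoint $\Sigma^dF\to Y$ is a homology isomorphism, and hence an equivalence.
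\end{proof}

Let $X(N)$ be a finite wedge of products and smash products of copies of $L_N$, and let $X$ be built in the same way from $L$. The connectivity of $X(N)^{(n)}\to X^{(n)}$ tends to infinity on the fixed sets of all subgroups of $G$. By (\ref{V}), the connectivity of $\B_n(\Sigma^kX(N))\to\B_n(\Sigma^kX)$ therefore tends to infinity as well.

\begin{proof}[Proof of Theorem \ref{main2}]
The conditions are sufficient by Corollaries \ref{desuspend} and \ref{retract}. For the converse fix a prime $p$ and $c\geq1$, and put $m=(k+1)\alpha_p(n)-1$. By Lemma \ref{connected}, Lemma \ref{compact}(b) and Proposition \ref{obstruction}(a), the space $\B_n(\Sigma^kL_N^{(c)})$ is not a retract of an $(m+1)$-fold suspension when $N$ is large. Choosing $p$ with $\alpha_p(n)=\alpha(n)$ proves (b). If $\varepsilon_p=1$, then by Lemma \ref{compact}(c) and Proposition \ref{obstruction}(b) this space is not an $m$-fold suspension when $N$ is large. In either case it is not a $d$-fold suspension for any $d>m-\varepsilon_p$. Choosing $p$ with $m-\varepsilon_p=\delta_k(n)$ proves (a).
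\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
Part (a) and the first claim of (b) are Corollaries \ref{invariance} and \ref{retract}. Let $n$ be a power of $p$. The two spaces of Proposition \ref{primepower}(b) are simply connected with finite reduced homology groups, by Lemma \ref{connected} and (\ref{wedge}). So Lemma \ref{compact}(a) gives the displayed non-equivalence for all large $N$.

Finally let $\B=\B_n(L)$ and $r\geq1$. By Proposition \ref{primepower}(a) and (\ref{limit}), the map $\B\to\tau_s(\B^{(r)})$ is essential for some $s$. For large $N$ its restriction to $\B_n(L_N)$ is still essential, and this restriction factors through the $r$-fold reduced diagonal of $\B_n(L_N)$. That diagonal is null for a space of category less than $r$. Hence $\cat\B_n(L_N)\geq r$.
\end{proof}

By (\ref{wedge}), Theorem \ref{main1}(b) also gives the negative part of Corollary \ref{consequences}(a).

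\begin{remark}
The compactness argument gives no explicit value of $N$. We do not determine the least dimension of a counterexample for a given $n$.
\end{remark}

\end{document}
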